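\documentclass[12pt]{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rm}{\mathbf{Rm}}
\newcommand{\Ric}{\mathbf{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Bishop--Gromov Theorem on Sasakian Manifolds]
{A Bishop--Gromov Comparison Theorem for Subriemannian Balls in Sasakian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under lower bounds on the Tanaka-Webster curvature, we show that the volume ratio of subriemannian balls in a Sasakian manifold and in the simply connected space form is a non-increasing function of the radius. This holds in every dimension, for every sign of the bound, and for all radii.
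\end{abstract}

\maketitle

\section{Introduction}

The Riemannian Bishop--Gromov theorem has two parts: a ball has at most the volume of the model ball, and the ratio of the two volumes is monotone in the radius. Subriemannian versions of the first part are known on Sasakian manifolds. After earlier estimates in \cite{ChYa}, Agrachev and Lee \cite{AgLe1} proved it in dimension three when the Tanaka-Webster curvature is at least $k$, with a restriction on the radius if $k<0$. Lee and Li \cite{LeLi} extended it to dimension $2n+1$ for $k\geq0$. In this paper, we prove the second part. More precisely, under the curvature assumptions of these two papers, we show that
\[
R\mapsto\frac{\eta(B(z_0,R))}{V_k(R)}\quad\text{is non-increasing}
\]
for all $n\geq 1$, all real $k$, and all $R$ (Theorem \ref{main}). Here $\eta$ is the volume and $V_k(R)$ is the volume of a ball in the simply connected Sasakian space form. The same is true for the areas of spheres.

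To our knowledge, this is new even for $n=1$ and $k=0$. For $k=0$, the measure contraction property \cite{Ju,AgLe2,LeLiZe} gives the monotonicity of $\eta(B(z_0,R))/R^{2n+3}$, and its exponent cannot be lowered \cite{Ju}. We obtain the optimal exponent $2n+2$. Related results are the Bishop--Gromov inequalities for truncated sublevel sets of a gauge function in \cite{BaMoRi}, the doubling property with non-sharp constants under a Ricci bound in \cite{BaBoGa}, and the sharp doubling constant for left-invariant Riemannian metrics on step two Carnot groups in \cite{BiZh}.

Geodesics of large curvature stop minimizing early, so the geodesic flow does not carry small spheres onto large ones. We replace it by a vector field with two more components, whose divergence involves the mixed and the vertical second derivatives of the distance. The main work is to choose this field so that it has the right divergence in the model and depends monotonically on the differential of the distance.

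Here is the plan of the paper. Sections \ref{subriemannian} and \ref{spaceform} fix the notation and describe the space forms. The main theorem is stated in Section \ref{BG}. Section \ref{Hessian} contains the Hessian comparison that we need. In Section \ref{divergence}, we introduce the vector field and estimate its divergence across the cut locus. Its coefficients are constructed in Section \ref{coefficients}, and the proof is completed in Section \ref{proofmain}.

\section{Subriemannian Geometry of Sasakian Manifolds}\label{subriemannian}

In this section, we fix our conventions, which are those of \cite{LeLi}. Let $M$ be a connected Sasakian manifold of dimension $2n+1$ with contact form $\alpha_0$, Reeb field $v_0$, and distribution $\cD=\ker\alpha_0$. The complex structure $J$ and the metric satisfy $d\alpha_0(v,w)=\ip{v}{Jw}$, and $v_0$ is a unit vector orthogonal to $\cD$. We write $\eta$ for the volume of this metric and $\dv$ for the divergence with respect to $\eta$. The subriemannian distance $d$ is always assumed to be complete.

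The Tanaka-Webster connection $\nabla$ makes the metric, $J$, and $v_0$ parallel. Its torsion is $d\alpha_0(\cdot,\cdot)v_0$ and its curvature satisfies $\Rm(v_0,\cdot)=0$. For a unit vector $v$ in $\cD$, let
\[
K(v)=\ip{\Rm(Jv,v)v}{Jv},\qquad
\Ric^\perp(v)=\sum_{i=1}^{2n-2}\ip{\Rm(w_i,v)v}{w_i},
\]
where the $w_i$ form an orthonormal basis of $\cD\cap\{v,Jv\}^\perp$. If $n=1$, then $\Ric^\perp=0$ and $K$ is the Tanaka-Webster curvature $\kappa$ of \cite{AgLe1}.

Fix a point $z_0$ and let $r=d(z_0,\cdot)$. The unit speed geodesics from $z_0$ are the horizontal curves $\gamma_{v,h}$ which satisfy $\nabla_{\dot\gamma}\dot\gamma=hJ\dot\gamma$ and $\dot\gamma(0)=v$, where $h$ is a constant. The function $r$ is locally semiconcave on $M\setminus\{z_0\}$ \cite{CaRi}. It is smooth outside $z_0$ and the cut locus, which together form a closed set of measure zero \cite[Section 5]{FiRi}. Where $r$ is smooth, we put
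\[
T=\nabla_Hr,\qquad N=JT,\qquad h=v_0r,
\]
where $\nabla_H$ is the horizontal gradient. The minimizing geodesic to such a point has velocity $T$ and parameter $h$. Since $|T|=1$, we have $\nabla^2r(\cdot,T)=0$. The formula for the torsion gives
\[
\nabla^2r(Y_1,Y_2)-\nabla^2r(Y_2,Y_1)=-h\ip{Y_1}{JY_2}.
\]
It follows that $Th=0$, $Nh=\nabla^2r(N,v_0)=\nabla^2r(v_0,N)$, $v_0h=\nabla^2r(v_0,v_0)$, and
\begin{equation}\label{basic}
\dv T=\Delta_Hr,\qquad \dv N=-nh,\qquad \dv v_0=0.
\end{equation}
Along a geodesic, we choose the frame $w_i$ of $\cD\cap\{T,N\}^\perp$ so that $\nabla_Tw_i=\frac h2Jw_i$.

\section{Sasakian Space Forms}\label{spaceform}

In this section, we compute the volume of balls in the simply connected Sasakian manifold $M_k$ with $K\equiv k$. It is the sphere if $k>0$, the Heisenberg group if $k=0$, and the universal cover of the anti de Sitter space if $k<0$. It satisfies $\Ric^\perp=(n-1)k/2$.

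For $kr^2<4\pi^2$, let $h_*(r)=\sqrt{4\pi^2/r^2-k}$. For $|h|<h_*(r)$, let $x=h^2$, $\omega^2=x+k$, and
\[
\rho=\frac{2\sin(\omega r/2)}{\omega},\qquad
P=\omega\cot\frac{\omega r}{2},\qquad
\ell=\sum_{j\geq1}\frac{1}{(2\pi j/r)^2-\omega^2}.
\]
These are real analytic in $(r,x)$, whatever the sign of $\omega^2$. The subscripts $r$ and $x$ denote partial derivatives. The product formula for the sine gives
\begin{equation}\label{identities}
\rho_r=\tfrac12P\rho,\quad \rho_x=-\ell\rho,\quad \ell_r=-\tfrac12P_x,\quad rP=2-4\omega^2\ell.
\end{equation}
Let $\phi_1(s)=\sin(\omega s)/\omega$, $\phi_2=\int_0^s\phi_1$, and $\phi_3=\int_0^s\phi_2$. At $s=r$, we have
\begin{equation}\label{W}
\phi_2=\tfrac12\rho^2,\qquad \phi_1=P\phi_2,\qquad W:=\phi_2^2-\phi_1\phi_3=4\ell\phi_2.
\end{equation}

In $M_k$, the variations of $v$ and $h$ produce the Jacobi fields $\phi_1N-\phi_2v_0$, $\phi_2N-\phi_3v_0$, and $\rho w_i$, modulo $T$. So the Jacobian of the map $(r,v,h)\mapsto\gamma_{v,h}(r)$ is
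\begin{equation}\label{jac}
\cJ=W\rho^{2n-2}=2\ell\rho^{2n},\qquad\text{and}\qquad
\frac{\cJ_r}{\cJ}=nP-\frac{P_x}{2\ell}.
\end{equation}

The geodesic $\gamma_{v,h}$ of $M_k$ is minimizing on $[0,r]$ exactly when $\omega^2r^2\leq4\pi^2$. For $n=1$, this is classical if $k=0$, and it is proved in \cite{BoRo} for $k>0$ and in \cite{GrVa} for $k<0$. The general case reduces to $n=1$. Indeed, each geodesic from $z_0$ lies in the three dimensional model over a complex line of the base, and two geodesics with the same endpoint lie in the same such model, up to a rotation which fixes the endpoint. Therefore, a ball of radius $R$ in $M_k$ has volume
\[
V_k(R)=\int_0^RA_k(r)\,dr,\qquad
A_k(r)=|S^{2n-1}|\int_{-h_*(r)}^{h_*(r)}\cJ\,dh,
\]
where $A_k(r)=0$ if $kr^2\geq4\pi^2$. Let $m(r)=A_k'(r)/A_k(r)$. Since $\cJ$ is even in $h$ and vanishes at $h_*$, we have
\begin{equation}\label{m}
\int_0^{h_*}(m\cJ-\cJ_r)\,dh=0.
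\end{equation}

\section{Subriemannian Bishop--Gromov Theorem}\label{BG}

In this section, we state the main result and discuss its assumptions. Let $V(R)=\eta(B(z_0,R))$.

\begin{thm}[Subriemannian Bishop--Gromov Theorem]\label{main}
Let $k$ be any real number and let $0<R_0\leq\infty$. Assume that
\begin{equation}\label{hyp}
K(v)\geq k\quad\text{and}\quad \Ric^\perp(v)\geq\frac{n-1}{2}\,k
\end{equation}
for all horizontal unit vectors $v$ on $B(z_0,R_0)$. Then the following hold for $0<R<R_0$.
\begin{enumerate}
\item $V$ is absolutely continuous. On the interval where $A_k>0$, the ratio $V'(R)/A_k(R)$ agrees almost everywhere with a non-increasing function.
\item $V(R)/V_k(R)$ is non-increasing and tends to $1$ as $R\to0$. In particular, $V(R)\leq V_k(R)$.
\item If $V(R)=V_k(R)$, then $K\equiv k$ on $B(z_0,R)$.
\end{enumerate}
\end{thm}

For $n=1$, the assumption (\ref{hyp}) is just $\kappa\geq k$. Since $V_0(R)=V_0(1)R^{2n+2}$, we also obtain the following.

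\begin{cor}
If (\ref{hyp}) holds on $M$ with $k=0$, then
\[
\frac{\eta(B(z,R))}{\eta(B(z,r))}\leq\Big(\frac Rr\Big)^{2n+2}
\]
for all $z$ and all $0<r\leq R$. In particular, the doubling constant of $M$ is $2^{2n+2}$.
\end{cor}

\begin{rem}
In dimension three, the assumptions cannot be weakened. By \cite{BaBeLe}, $V(R)=c_0R^4(1-c_1\kappa(z_0)R^2+O(R^3))$ with universal constants $c_0,c_1>0$. So (2) holds at every center if and only if $\kappa\geq k$. The Sasakian condition cannot be dropped either. The left-invariant contact structure on $SL(2)$ with $[v_1,v_2]=-v_0$, $[v_0,v_1]=v_2$, and $[v_0,v_2]=v_1$ has $\kappa=0$ and exponential volume growth.

For $k<0$, the model in \cite{AgLe1} is $SL(2)$. For the radii allowed there, its balls have the same volume as those of its universal cover $M_k$, so Theorem \ref{main} contains that result.
\end{rem}

\begin{rem}
For $n\geq2$, we use both inequalities in (\ref{hyp}), as do \cite{LeLi,LeLiZe}. We do not know whether a lower bound on their sum, the Ricci curvature, is enough.
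\end{rem}

\section{Subriemannian Hessian Comparison}\label{Hessian}

In this section, we prove a form of the Hessian comparison theorem of \cite{AgLe1,LeLi} in which the model radius $r_0$ may be smaller than $r$. We use the index form, as in \cite{BGKT}.

\begin{prop}\label{hess}
Assume (\ref{hyp}), and consider a point of $B(z_0,R_0)$ at which $r$ is smooth. Then $h^2+k\leq4\pi^2/r^2$. If $0<r_0\leq r$ and $|h|<h_*(r_0)$, then for all real $\alpha$ and $\beta$,
\begin{align}
\nabla^2r(\alpha N+\beta v_0,\alpha N+\beta v_0)&\leq\Big(P-\frac{P_x}{2\ell}\Big)\alpha^2+\frac{2\alpha\beta+P\beta^2}{4\ell},\label{hess1}\\
\sum_i\nabla^2r(w_i,w_i)&\leq(n-1)P,\label{hess2}
\end{align}
where the right hand sides are evaluated at $(r_0,h)$.
\end{prop}

\begin{proof}
Let $\gamma:[0,r]\to M$ be the minimizing geodesic. A dot denotes the covariant derivative along $\gamma$, and $Y_H$ is the horizontal part of $Y$. We call a piecewise smooth field $Y$ admissible if $Y(0)=0$ and $\frac d{ds}\alpha_0(Y)=-\ip YN$. Such a field comes from a variation by horizontal curves starting at $z_0$. To see this, take any variation with field $Y_H$ and make its curves horizontal by sliding them along the Reeb flow.

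For this variation, write $T$ for the velocity and let $U=\nabla_YY$. The formula for the torsion gives $\nabla_YT=\dot Y_H$ and $\frac d{ds}\alpha_0(Y)=\ip T{JY}$. Differentiating the last identity along the variation, we get $\frac d{ds}\alpha_0(U)=\ip{\dot Y_H}{JY}-\ip UN$. The second derivative of the length is
\[
\int_0^r|\dot Y_H|^2-\ip{\dot Y_H}T^2-\ip{\Rm(Y,T)T}Y+\ip{\dot U_H}T\,ds.
\]
We integrate the last term by parts, using $\dot T=hN$. The result is $dr(U(r))+I(Y)$, where
\[
I(Y)=\int_0^r|\dot Y_H|^2-\ip{\dot Y_H}T^2-h\ip{\dot Y_H}{JY}-\ip{\Rm(Y,T)T}Y\,ds.
\]
The length is at least the distance to the endpoint, so
\begin{equation}\label{index}
\nabla^2r(Y(r),Y(r))\leq I(Y).
\end{equation}

Let $f(0)=0$. If $Y_H=fN$, then $Y(r)=f(r)N-(\int f)v_0$ and
\[
I(Y)=\int\dot f^2-(h^2+K(T))f^2\leq\int\dot f^2-\omega^2f^2.
\]
The choice $f=\sin(2\pi s/r)$ gives $Y(r)=0$, which proves the first assertion.

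Next, let $f=C_1\phi_1+C_2\phi_2$ on $[0,r_0]$, with $f(r_0)=\alpha$ and $\int f=-\beta$. With all functions evaluated at $r_0$, this means that $C_1=-(\phi_3\alpha+\phi_2\beta)/W$ and $C_2=(\phi_2\alpha+\phi_1\beta)/W$. Since $\ddot f+\omega^2f=C_2$, we have
\[
\int_0^{r_0}\dot f^2-\omega^2f^2=\alpha\dot f(r_0)+C_2\beta=\frac{W_r\alpha^2+2\phi_2\alpha\beta+\phi_1\beta^2}{W}.
\]
By (\ref{identities}) and (\ref{W}), this is the right hand side of (\ref{hess1}). We translate $f$ to $[r-r_0,r]$, extend it by zero, and apply (\ref{index}).

Finally, the fields $fw_i$ are admissible, and
\[
\sum_iI(fw_i)\leq(2n-2)\int\dot f^2-\tfrac14\omega^2f^2.
\]
Taking the same translate of $f=\sin(\omega s/2)/\sin(\omega r_0/2)$, we get (\ref{hess2}).
\end{proof}

\section{A Divergence Comparison Theorem}\label{divergence}

In this section, we introduce the vector field which replaces the gradient of $r$. Fix $r_0>0$ with $kr_0^2<4\pi^2$. All model quantities are evaluated at $r_0$, and a prime denotes $d/dh$. The next proposition is proved in Section \ref{coefficients}.

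\begin{prop}\label{exist}
There are odd $C^1$ functions $b$ and $c$ on $(-h_*,h_*)$ such that, with $a=1-hc$,
\begin{gather}
a>0,\qquad c'\geq0,\qquad (b')^2\leq4ac',\label{mono}\\
a\Big(nP-\frac{P_x}{2\ell}\Big)+\frac{b'+Pc'}{4\ell}-nhb=m.\label{model}
\end{gather}
\end{prop}

By Proposition \ref{hess}, we have $|h|\leq h_*(r)<h_*(r_0)$ almost everywhere on $\mathcal O=\{r_0<r<R_0\}$. So we can define
\[
X=a(h)T+b(h)N+c(h)v_0
\]
on $\mathcal O$. It satisfies $Xr=a+hc=1$.

\begin{thm}\label{divthm}
Assume (\ref{hyp}). Then $X$ has locally bounded variation, and $\dv X\leq m(r_0)$ on $\mathcal O$ in the sense of distributions.
\end{thm}

\begin{proof}
Where $r$ is smooth, (\ref{basic}) gives
\[
\dv X=a\Delta_Hr+b'\,\nabla^2r(N,v_0)+c'\,\nabla^2r(v_0,v_0)-nhb.
\]
The matrix $\left(\begin{smallmatrix}a&b'/2\\ b'/2&c'\end{smallmatrix}\right)$ is nonnegative by (\ref{mono}). We pair it with (\ref{hess1}) and add $a$ times (\ref{hess2}). By (\ref{model}), this gives $\dv X\leq m$. It remains to show that the cut locus contributes a nonpositive measure.

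Write a covector $\xi$ as a pair $(T,h)$, where $T\in\cD$ is dual to $\xi|_\cD$ and $h=\xi(v_0)$. Let $F(\xi)=a(h)T+b(h)JT+c(h)v_0$, so that $X=F(dr)$. Let $\Gamma_z$ be the cylinder $\{|T|=1,\ |h|<h_*(r_0)\}$ in $T^*_zM$. We claim that
\begin{equation}\label{global}
(\xi_1-\xi_2)\big(F(\xi_1)-F(\xi_2)\big)\geq0\qquad\text{for }\xi_1,\xi_2\in\Gamma_z.
\end{equation}

To prove this, let $a_1,b_1,c_1$ be the values at $h_1$. For $h\geq h_1$, put
\[
\Pi=(c-c_1)(h-h_1),\qquad L=4-(c+c_1)(h+h_1)=\Pi+2a+2a_1.
\]
Since $c$ is odd and non-decreasing and $a>0$, we have $|c|\leq1/h_*$. So $L$, $L_1=4-2c(h+h_1)$, and $L_2=4-2h(c+c_1)$ are positive. Expanding the product gives $L_1L_2=4aL+4\Pi$. Hence
\[
(\Pi L)'=c'(h-h_1)L_1+(c-c_1)L_2\geq2\sqrt{c'\Pi L_1L_2}\geq2|b'|\sqrt{\Pi L}.
\]
On the initial interval where $\Pi=0$, both $c$ and $b$ are constant. It follows that $(b-b_1)^2\leq\Pi L$. Now take $h=h_2\geq h_1$. The left hand side of (\ref{global}) is
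\[
(a_1+a_2)(1-\ip{T_1}{T_2})+(b_2-b_1)\ip{JT_1}{T_2}+\Pi.
\]
This is at least $a_1+a_2+\Pi-\sqrt{(a_1+a_2)^2+(b_2-b_1)^2}$, which is nonnegative since $(b_2-b_1)^2\leq\Pi(\Pi+2a_1+2a_2)$. The claim follows.

We now work in a chart. By semiconcavity, $dr$ has locally bounded variation, and the jump part and the Cantor part of its derivative are symmetric and nonpositive. Locally on $\mathcal O$, the values of $dr$ and its approximate limits lie in a compact subset of $\bigcup_z\Gamma_z$, near which $F$ is $C^1$. So the chain rule \cite[Theorem 3.96]{AmFuPa} applies to $X=F(dr)$. The absolutely continuous part of $\dv X$ is the function estimated above.

At a jump point with traces $\xi^\pm$ and unit conormal $\nu$, the matrix $(\xi^+-\xi^-)\otimes\nu$ is symmetric and nonpositive. So $\nu$ is a negative multiple of $\xi^+-\xi^-$. The jump part of $\dv X$ has the sign of $\nu(F(\xi^+)-F(\xi^-))$, which is nonpositive by (\ref{global}).

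The Cantor part of the derivative of $dr$ has a density of the form $-\sum_i\xi_i\otimes\xi_i$. The chain rule applied to $|\nabla_Hr|^2=1$ shows that each $\xi_i$ is tangent to $\Gamma_z$ at the approximate limit of $dr$. So the Cantor part of $\dv X$ has the sign of $-\sum_i\xi_i(dF(\xi_i))$, where $dF$ is the derivative along the fibre. This is also nonpositive by (\ref{global}).
\end{proof}

\section{Construction of the Coefficients}\label{coefficients}

In this section, we prove Proposition \ref{exist}. We first solve (\ref{model}) for $b$. Then (\ref{mono}) becomes a differential inequality for $c$, which we solve with the help of a barrier.

The statement is invariant under the scaling
\[
(r_0,h,k,c,m)\mapsto(\lambda r_0,h/\lambda,k/\lambda^2,\lambda c,m/\lambda).
\]
So we assume that $r_0=2\pi$. Let
\[
D=h_*^2=1-k,\qquad \delta=D-x=1-\omega^2,\qquad d_j=j^2-1,\qquad u_j=\frac1{d_j+\delta}.
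\]
Then $\ell=\sum u_j$, where sums run over $j\geq1$ unless stated otherwise. We also put
\[
p=-\frac\pi2P=\omega^2\ell-\frac12,\qquad S=p_x=\sum j^2u_j^2,
\]
\[
E=\frac{p(x)-p(0)}{x}=\sum\frac{j^2u_j}{d_j+D}.
\]
Note that $\ell$, $p$, and $S$ depend only on $\delta$. Differentiating $P^2+\omega^2=4/\rho^2$ in $x$, we get
\begin{equation}\label{pS}
\pi^2+8pS>0.
\end{equation}

Define
\[
\Psi=2\rho^{-2n}\int_0^h(m\cJ-\cJ_r)\,dh,\qquad y=2\pi(m-nP+nh\Psi),\qquad e=\ell y.
\]
The function $\Psi$ is odd in $h$, and $y$ is analytic in $x\in[0,D)$. By (\ref{identities}) and (\ref{jac}),
\begin{equation}\label{Psi}
\Psi'=4\ell(m-nP+nh\Psi)+2P_x=\tfrac2\pi(e-2S).
\end{equation}
For any odd function $c$, let $b=\Psi-cP$. Then (\ref{Psi}) gives
\[
b'+Pc'=4\ell(m-nP+nh\Psi)+2aP_x.
\]
This implies (\ref{model}), and it can also be written as
\begin{equation}\label{bprime}
\tfrac\pi2b'=pc'-(2aS-e).
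\end{equation}

The function $e$ depends on $m$, which is not explicit. The first lemma places it between two explicit functions that do not depend on $n$. Note that
\[
E=\frac\ell D-k\chi,\qquad\text{where}\qquad \chi=\frac1D\sum_{j\geq2}\frac{d_ju_j}{d_j+D}.
\]

\begin{lem}\label{ebound}
We have $e=\ell/D-k\vartheta\chi$, where $\frac12\leq\vartheta(x)\leq1$. In particular, $e$ is a convex combination of $E$ and $\ell/D$, and so $e>0$.
\end{lem}

\begin{proof}
By (\ref{Psi}), we have $hy'=2\pi nh\Psi+4nxe$. Since $2\pi nh\Psi=y-y(0)-4nxE$, it follows that $\cL y=E$, where
\[
\cL f=\ell f-\frac1{4n}\Big(2f_x-\frac{f-f(0)}x\Big).
\]
By (\ref{identities}), $m\cJ-\cJ_r=-\frac1{2nh}\big((m-nP)\rho^{2n}\big)'$. Using (\ref{m}) and integrating by parts, we get
\[
y=h\rho^{-2n}\int_h^{h_*}(2\pi m+4np)\rho^{2n}\,\frac{dh}{h^2}.
\]
Since $p\sim1/\delta$ and $\rho\sim\pi\delta$ as $\delta\to0$, the function $y$ extends continuously to $[0,D]$ with $y(D)=1/D$.

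If $f(D)=0$ and $\cL f\geq0$ on $[0,D)$, then $f\geq0$. Indeed, $\cL f<0$ at a negative minimum. This includes a minimum at $x=0$, where the bracket in $\cL f$ equals $f_x(0)$.

The function $y-1/D$ vanishes at $D$ and satisfies $\cL(y-1/D)=-k\chi$. The function $\zeta=\chi/\ell$ also vanishes at $D$. By the maximum principle just proved, it is enough to show that $\chi\leq\cL\zeta\leq2\chi$.

Let $G=-1/\ell$ and $\bar u=\ell_x/\ell$. Then
\[
G_{xx}=\frac2{\ell^2}\sum u_j(u_j-\bar u)^2\geq0,\qquad
G_{xxx}=\frac6{\ell^2}\sum u_j^2(u_j-\bar u)^2\geq0.
\]
Hence $\zeta=1/D-\ell(0)(G(x)-G(0))/x$ is non-increasing and concave. Therefore $\zeta_x\leq(\zeta-\zeta(0))/x\leq0$, which gives
\[
0\leq\cL\zeta-\chi\leq-\frac{\zeta_x}{2n}.
\]
Finally, $-\zeta_x\leq\chi\ell_x/\ell^2\leq\chi$, since $\chi_x\geq0$ and $\ell_x=\sum u_j^2\leq\ell^2$.
\end{proof}

Next we need two inequalities in the single variable $\delta>0$. We separate the poles at $\delta=0$ by writing
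\[
S=\delta^{-2}+\sigma,\qquad \ell=\delta^{-1}+\tau,\qquad p=\delta^{-1}-q.
\]
Then $q=\frac32-(1-\delta)\tau$ and $dq/d\delta=\sigma$. The function $\sigma$ is positive and decreasing, with $0.64<\sigma|_{\delta=1}=\frac{\pi^2}6-1<0.645$. Since $\sum_{j\geq2}d_j^{-1}=\frac34$ and $\sum_{j\geq2}d_j^{-2}=\frac{\pi^2}{12}-\frac{11}{16}<0.135$, we have
\begin{equation}\label{num}
\begin{gathered}
\sigma\leq0.885,\qquad \ell_x\leq\delta^{-2}+0.135,\\
\tfrac34-0.135\,\delta\leq\tau\leq\tfrac34,\qquad \tfrac34\leq q\leq\tfrac34+0.885\,\delta.
\end{gathered}
\end{equation}

\begin{lem}\label{ineq}
Let $B=2\delta S-\ell-p$ and $\lambda=S_x/(2S)$. For every $\delta>0$,
\begin{enumerate}
\item $B\leq2.8\,\delta$ and $B\leq\pi\sqrt\delta$,
\item $S\leq pt+\pi\sqrt t$ for some $t$ with $0\leq t\leq\max\{\lambda,\,4\lambda-3\ell_x/\ell\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By (\ref{num}), $B=2\delta\sigma-\tau+q\leq2.8\,\delta$. This also proves the second bound for $\delta\leq1$.

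For $\delta=1+\nu^2$ with $\nu>0$, let $\theta=\pi\nu$ and $g=\theta/\sinh\theta$. Then $p=-\frac12\theta\coth\theta$, and a computation gives
\[
2\nu^2S-p=\sqrt{\theta^2+g^2}-\frac{g^2}2\leq\max\{1,\theta\},\qquad
2S-\ell=\frac{\pi^2(1-g^2)}{2\theta^2}.
\]
The sum of these two quantities is $B$. Also $2S-\ell\leq S\leq\pi^2/6$. If $\theta\leq1$, then $B\leq1+\pi^2/6<\pi$. If $\theta\geq1$, then $\theta+\sqrt{\theta^2+\pi^2}\leq2\max\{3,\theta^2\}$, and so
\[
B\leq\theta+\frac{\pi^2}{2\max\{3,\theta^2\}}\leq\sqrt{\theta^2+\pi^2}=\pi\sqrt\delta.
\]

(2) We have $\lambda=S_3/S$, where $S_3=\sum j^2u_j^3\geq\delta^{-3}$. There are three cases.

\emph{Case $\delta\leq0.36$.} By (\ref{num}), $\delta\lambda\geq1-0.885\,\delta^2$ and
\[
\frac{\delta\ell_x}\ell\leq1-\delta\tau+\delta^2\tau^2+0.135\,\delta^2\leq1-\tfrac34\delta+0.84\,\delta^2.
\]
So $4\lambda-3\ell_x/\ell\geq\delta^{-1}+\frac94-6.06\,\delta\geq t$, where $t=\delta^{-1}+\frac34-2\delta\geq\delta^{-1}$. Moreover,
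\[
S-pt=\sigma+\frac{q-\frac34}\delta+2+q\big(\tfrac34-2\delta\big)\leq4.6<\frac\pi{0.6}\leq\pi\sqrt t.
\]

\emph{Case $0.36\leq\delta\leq1$.} Let $\Theta=\delta^2S=1+\delta^2\sigma$ and $t=1/(\delta\Theta)\leq\lambda$. The required inequality is $\Theta^2-1+q\delta\leq\pi\delta^{3/2}\sqrt\Theta$. Since $\Theta\geq1$, it follows from
\[
\delta\sigma(\Theta^{1/2}+\Theta^{-1/2})+q\leq\pi\sqrt\delta.
\]
Each term of the series $\sqrt\delta\,\sigma$ is increasing on $(0,1]$. So $\sqrt\delta\,\sigma\leq0.645$ and $\Theta\leq1.645$, and the first summand is at most $1.34\sqrt\delta$. Also $q\leq\frac34+0.885\,\delta\leq1.8\sqrt\delta$, as one checks at the two endpoints. This is enough, since $1.34+1.8<\pi$.

\emph{Case $\delta=1+\nu^2\geq1$.} Let $t=(1.2\,S/\pi)^2$. By (\ref{pS}), $pt+\pi\sqrt t\geq(1.2-0.18)S\geq S$. To get $t\leq\lambda$, it is enough to show that $S_3\geq0.15\,S^3$. Since $-p\geq\pi\nu/2$, (\ref{pS}) also gives $S\leq\pi/(4\nu)$.

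If $\nu\leq1$, then $\delta S\leq\delta^{-1}+0.645\,\delta\leq1.8$. If $1\leq\nu\leq\frac32$, then $\delta S\leq\frac\pi4(\nu+\nu^{-1})\leq1.8$. In both ranges, $S_3\geq\delta^{-3}\geq0.17\,S^3$. Finally, let $\nu\geq\frac32$. The sum $S_3$ is at least the integral over $(0,\infty)$ of the unimodal function $s^2/(s^2+\nu^2)^3$ minus its maximum. Hence
\[
S_3\geq\frac\pi{16\nu^3}-\frac4{27\nu^4}\geq\frac{0.09}{\nu^3}\geq0.18\,S^3.\qedhere
\]
\end{proof}

We can now write down the barrier.

\begin{lem}\label{barrier}
There is a smooth function $\bar c$ on $[0,h_*)$ with $\bar c(0)=0$ which has the following property. Let $\bar a=1-h\bar c$. For each $h$, there is a number $\bar t$ in $[0,\bar c'(h)]$ such that
\[
0\leq2\bar aS-e\leq p\bar t+\pi\sqrt{\bar a\bar t}.
\]
\end{lem}

\begin{proof}
\emph{Case $k\geq0$.} Here $\delta\leq D\leq1$, so $\sigma\geq0.64$ and $\frac34\leq q\leq\frac32$. Let $s=x/D$, $C=k/3<\frac13$, and $\bar c=h(1+C-Cs)/D$. Then
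\[
\bar a=\frac\delta D(1-Cs),\qquad \bar t:=\bar c'=\frac{1+C-3Cs}D\geq\frac{1-\frac23s}D.
\]
By Lemma \ref{ebound} and $D\chi\leq\tau$, we have $\ell-\frac34k\leq De\leq\ell$. Therefore
\[
D(2\bar aS-e)\geq\tfrac43\delta S-\ell=\frac1{3\delta}+\tfrac43\delta\sigma-\tau\geq\tfrac43\sqrt\sigma-\tfrac34>0.
\]
For the upper bound, we use
\[
2s\delta S+(1-3s)p\geq\frac1D+\Big(2-\frac{3\delta}D\Big)q\geq\frac1D+\frac32-\frac{9\delta}{2D}.
\]
Let $w=k/D$, so that $1/D=1+w$ and $k\geq w\delta$. By Lemma \ref{ineq}(1),
\begin{align*}
D(2\bar aS-e-p\bar t)&\leq B+\tfrac34k-C\big(2s\delta S+(1-3s)p\big)\\
&\leq\delta\big(2.8+\tfrac32w-\tfrac13w^2\big)\\
&\leq\delta\min\{3+1.2\,w,\ 4.5\}\leq3\delta\sqrt{1+w}.
\end{align*}
On the other hand, $(1-Cs)(1-\frac23s)\geq1-s$ gives $D\sqrt{\bar a\bar t}\geq\delta\sqrt{1+w}$. This proves the lemma for $k\geq0$.

\emph{Case $k<0$.} Let $A=E/S$. Since $S=E+xE_x$, the function
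\[
\bar c=\frac12\Big(\frac hD+\frac{1-A}h\Big)=\frac h2\Big(\frac1D+\frac{E_x}S\Big)
\]
is smooth, and
\[
2\bar a=\frac\delta D+A,\qquad 2\bar c'=\frac1D+A\Big(4\lambda-\frac{3E_x}E\Big).
\]
The numbers $E_x/E$, $\lambda$, and $\ell_x/\ell$ are the means of the decreasing sequence $u_j$ with the weights $j^2u_j/(d_j+D)$, $j^2u_j^2$, and $u_j$, respectively. Since $D\geq\max\{\delta,1\}$, the ratio of the first weight to each of the other two is non-decreasing in $j$. So $E_x/E\leq\min\{\lambda,\ell_x/\ell\}$ by Chebyshev's sum inequality. If $t$ is given by Lemma \ref{ineq}(2), then $\bar t=\frac12(1/D+At)$ therefore lies in $[0,\bar c']$.

By Lemma \ref{ebound}, $0\leq E-e\leq\frac12(E-\ell/D)$. Hence $2\bar aS-e=\delta S/D+E-e\geq0$. By Lemma \ref{ineq} and the Cauchy--Schwarz inequality,
\begin{align*}
2(2\bar aS-e)&\leq\frac{2\delta S-\ell}D+AS\leq\frac{p+\pi\sqrt\delta}D+A(pt+\pi\sqrt t)\\
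&\leq2p\bar t+2\pi\sqrt{\bar a\bar t}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{exist}]
Consider the region $0\leq h<h_*$, $0\leq c\leq\bar c(h)$, and let $\varrho=2aS-e$, where $a=1-hc$. In this region, $\varrho\geq0$ by Lemma \ref{barrier}, and so $a>0$. We also have $\pi^2a+4p\varrho>0$. This is clear if $p\geq0$. If $p<0$, it follows from (\ref{pS}), because $\pi^2a+4p\varrho=a(\pi^2+8pS)-4pe$. Therefore the smallest solution $t\geq0$ of $pt+\pi\sqrt{at}=\varrho$ is
\[
f(h,c)=\frac{4\varrho^2}{\big(\pi\sqrt a+\sqrt{\pi^2a+4p\varrho}\,\big)^2},
\]
and $f$ is smooth near the region.

By Lemma \ref{barrier} and the intermediate value theorem, $f(h,\bar c)\leq\bar c'$. So $\bar c$ is a supersolution of $c'=f(h,c)$, while $0$ is a subsolution. The solution with $c(0)=0$ stays in the region and exists on all of $[0,h_*)$. We extend it as an odd function and put $b=\Psi-cP$. Then (\ref{model}) holds, and (\ref{bprime}) gives $b'=-2\sqrt{ac'}$. This proves (\ref{mono}).
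\end{proof}

\section{Proof of the Bishop--Gromov Theorem}\label{proofmain}

In this section, we integrate Theorem \ref{divthm} and examine the case of equality.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mu$ be the push forward of $\eta|_{B(z_0,R_0)}$ by $r$. It has no atoms, since $|\nabla_Hr|=1$ almost everywhere. By Proposition \ref{hess}, it is therefore concentrated on the interval $I=\{0<r<R_0,\ kr^2<4\pi^2\}$.

Fix $r_0$ in $I$, and let $\varphi\geq0$ be smooth with compact support in $I\cap(r_0,\infty)$. We test Theorem \ref{divthm} against the Lipschitz function $\varphi(r)$. Since $Xr=1$, we get
\[
-\int\varphi'\,d\mu\leq m(r_0)\int\varphi\,d\mu.
\]
In other words, $\mu'\leq m(r_0)\mu$ to the right of $r_0$. Since $r_0$ is arbitrary and $m$ is continuous, a partition of unity gives $\mu'\leq m\mu$ on $I$. So the distribution $\mu/A_k$ has nonpositive derivative, and it is a non-increasing function. This proves (1).

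The ratio $V(R)/V_k(R)$ is the average of this function over $I\cap(0,R)$ with respect to $A_k\,dr$. So it is non-increasing too. The nilpotent approximation at $z_0$ is the Heisenberg group, and hence both $V(R)$ and $V_k(R)$ are asymptotic to $V_0(R)$ as $R\to0$ (see \cite{AgBaBo}). This proves (2).

For (3), let $\cJ_M$ be the Jacobian of $(r,v,h)\mapsto\gamma_{v,h}(r)$ in $M$. As in \cite{AgLe1,LeLi}, we have $\cJ_M/\cJ\to1$ as $r\to0$. Before the cut time, Proposition \ref{hess} with $r_0=r$ gives
\[
\partial_r\log\cJ_M=\Delta_Hr\leq\partial_r\log\cJ.
\]
Suppose that $V(R)=V_k(R)$, and let $\Omega=\{(r,v,h):0<r<R,\ \omega^2r^2<4\pi^2\}$. Then almost every point of $\Omega$ lies before the cut time and satisfies $\cJ_M=\cJ$. For the corresponding geodesics, equality holds in (\ref{hess2}), and in (\ref{hess1}) with $(\alpha,\beta)=(1,0)$.

The latter equality gives $K(T)=k$ along the geodesic. The former shows that each field $fw_i$ in the proof of (\ref{hess2}) attains equality in (\ref{index}). So it minimizes the index form among admissible fields with the same end value. The Euler--Lagrange equation says that $f\cdot(\Rm(w_i,T)T-\frac k4w_i)$ is a constant multiple of $N$, and the constant is zero because $f(0)=0$. By symmetry and continuity, the operator $\Rm(\cdot,T)T$ agrees with that of $M_k$ on all of $\Omega$.

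The Jacobi fields of $M$ and $M_k$ then have the same components in the frame $T,N,w_i,v_0$. As in Cartan's theorem, the map which sends $\gamma_{v,h}(r)$ in $M_k$ to $\gamma_{v,h}(r)$ in $M$, for $(r,v,h)$ in $\Omega$, preserves $\alpha_0$, $J$, and the metric. Its image is dense in $B(z_0,R)$, so $K\equiv k$ on this ball.
\end{proof}

\end{document}
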